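\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Uu}{\mathbf{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of the Radial Hedgehog]{Rigidity of the Radial Hedgehog,
Ring Disclinations and Split Cores in the Landau-de Gennes Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Landau-de Gennes equilibria in a three-dimensional droplet with
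radial boundary conditions, for every radius and every temperature below the
nematic supercooling temperature. We prove that the radial hedgehog is the only
equilibrium which vanishes, together with its gradient, at the centre. No
minimality, uniaxiality or symmetry is assumed. In the whole space we obtain a
sharp energy bound, attained only by the hedgehog. We deduce that (i) every
equilibrium with axial and mirror symmetry is the hedgehog, a ring solution or
a split-core solution, and (ii) for every radius and every reduced temperature
$t\leq 200$, solutions of both non-radial types exist as soon as the hedgehog
is unstable.
\end{abstract}

\maketitle

\section{Introduction}

The molecules of a nematic liquid crystal share a preferred direction, and
boundary conditions can force this direction to become singular. The
Landau-de Gennes theory resolves such defects by means of a symmetric traceless
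matrix $\Q$, which can vanish or become biaxial in the defect core~\cite{dg}.
The basic test case is a spherical droplet with radial anchoring. Here,
computations in the axially symmetric class~\cite{mg} produce three cores. In
the \emph{radial hedgehog}~\cite{ss}, the order melts at the centre. In the
\emph{ring}~\cite{pt}, the point defect opens into a disclination loop of
strength one half. In the \emph{split core}, it stretches into a segment with
isotropic ends.

The hedgehog is the counterpart of the degree-one Ginzburg-Landau vortex.
Mironescu~\cite{mir} in the plane, and Millot and Pisante~\cite{mp} in $\Rr^3$,
proved that this vortex is rigid. They centre an entire solution at a zero,
divide it by the radial profile and apply a Pohozaev identity. The
whole-space theory has recently led to the minimality of the vortex in a
ball~\cite{clwy,in}. Much less is known for $\Q$-tensors. The hedgehog in
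$\Rr^3$ is locally stable near the supercooling temperature~\cite{insz2}, and
the hedgehog is unstable at low temperatures~\cite{gm,insz2}. Canevari,
Ramaswamy and Majumdar~\cite{crm} study its global minimality on spherical
shells, where the core is removed. When the core is present, the nonlinear
characterizations known to us assume that $\Q$ is uniaxial everywhere: see
\cite{hm,hmp}, where the method of~\cite{mp} is applied in the low-temperature
limit, and~\cite{lamy2}. In that limit the cubic term of the bulk potential
disappears. At a fixed temperature, it destroys the sign in the Pohozaev
identity.

Rigorous results on the other two cores also concern low temperatures. Ring and
split-core solutions were constructed by Yu~\cite{yu} in a limiting model with
$|\Q|=1$, and by Tai and Yu~\cite{ty} in the full model at sufficiently low
temperature. Dipasquale, Millot and Pisante~\cite{dmp} analyse torus and split
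minimizers under the same constraint. For the Dirichlet energy with $|\Q|=1$,
Di~Fratta, Slastikov and Zarnescu~\cite{dsz} give a computer-assisted proof that
minimizers are axially symmetric.

In this paper we work with the full one-constant model, at a fixed reduced
temperature $t\geq 0$. As in~\cite{crm}, $t=0$ is the supercooling temperature
and $t$ increases on cooling. Our first theorem identifies the hedgehog $\Hh$
among all equilibria by its behaviour at one point.

\begin{theor}\label{th:1}
Let $t\geq 0$ and $0<R<\infty$. There is a constant $C$, locally bounded in $R$,
such that every solution of the Landau-de Gennes equations~\eqref{EL} in $B_R$
with the radial boundary condition~\eqref{BC} satisfies
\[
 \|\Q-\Hh\|_{L^\infty(B_R)}\leq C\bigl(|\Q(0)|+|\nabla\Q(0)|\bigr).
\]
In particular, if $\Q(0)=0$ and $\nabla\Q(0)=0$, then $\Q=\Hh$.
\end{theor}

Thus an even solution which melts at the centre is the hedgehog. So is every
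solution that is equivariant under the rotation group of a cube or an
icosahedron, since these groups fix no spherical harmonic of degree $1$, $2$
or~$3$. In these two classes the hedgehog is therefore the unique global
minimizer, for all $t\geq0$ and all~$R$.

The second theorem is a Landau-de Gennes version of the result of Millot and
Pisante. We write $I[\Q;B_r]$ for the energy in $B_r$.

\begin{theor}\label{th:2}
Let $t\geq 0$ and let $\Q$ solve~\eqref{EL} in $\Rr^3$, with $\Q(x_0)=0$ and
$\nabla\Q(x_0)=0$ at some point $x_0$. Then
\[
 \Theta:=\lim_{r\to\infty}r^{-1}I[\Q;B_r]\geq 12\pi ,
\]
with equality if and only if $\Q(x)=\Hh(O(x-x_0))$ for some $O\in O(3)$.
Equality holds whenever $\Q$ is locally minimizing and $\Theta<\infty$.
\end{theor}

We call $\Q$ \emph{axial} if $\Q(Ox)=O\Q(x)O^{T}$ for every $O\in O(3)$ which
maps the $x_3$-axis to itself. An axial field is even, and
$\Q(0)=\sigma(\Q)\E$, where $\E$ is the unit positively uniaxial tensor with
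director $e_3$. Theorem~\ref{th:1} shows that the sign of $\sigma$ cannot change
along a family of non-radial solutions. This leads to our third result.

\begin{theor}\label{th:3}
Let $t\geq 0$ and $0<R<\infty$.
\begin{enumerate}[\upshape(i)]
\item Every axial solution of \eqref{EL}--\eqref{BC} is of one of three types.
If $\sigma=0$, it is the radial hedgehog. If $\sigma>0$, it is a \emph{ring
solution}: its radial and vertical eigenvalues cross along an equatorial circle.
If $\sigma<0$, it is a \emph{split-core solution}: it is negatively uniaxial on
a segment of the axis around the centre, and isotropic at both ends.
\item If $t\leq 200$ and $\Hh$ is unstable, then there exist both a ring
solution and a split-core solution.
\item If $t>200$ and $\Hh$ is unstable, then at least one of the two exists.
Both exist if $\Hh$ is non-degenerate, with odd Morse index, in the axial class.
\end{enumerate}
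\end{theor}

Here instability means that the second variation is negative for some
perturbation, axial or not. Remark~\ref{rem:unstable} shows that case (ii)
occurs, and stable non-radial states are found numerically already at
$t=6.5$~\cite{mhlm}. The solutions in (ii) lie on connected branches which
bifurcate from the hedgehog and keep their type. Their defect sets are described
in Proposition~\ref{prop:defects}.

The main tool is a monotonicity formula for $\Q/h$, where $h$ is the hedgehog
profile (Section~\ref{sec:rigid}). We write the bulk potential as a combination
of three non-negative functions. After division by $h$, only one of the three
coefficients fails to increase with the radius, and we replace it by its
positive part. An estimate on the size of the core, proved in
Section~\ref{sec:RH}, allows us to absorb the resulting error. In
Section~\ref{sec:exist}, Theorem~\ref{th:1} lets us apply degree theory to each
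sign of $\sigma$ separately.

\section{Preliminaries}\label{sec:prelim}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with
$|\Q|^2=\tr\Q^2$. We set $r:=|x|$, $n:=x/r$ and
\[
 T(\Q):=\sqrt6\,\tr\Q^3,\qquad
 \N(m):=\sqrt{\tfrac32}\left(m\otimes m-\tfrac13\mathbf I\right),\qquad
 \E:=\N(e_3).
\]
One has $T(\Q)\leq|\Q|^3$, with equality exactly for the non-negative multiples
of the tensors $\N(m)$, $m\in S^2$. In the variables of~\cite{crm}, the bulk
potential is
\[
 \frac t8\left(1-|\Q|^2\right)^2+\frac{h_+}{8}\left(1+3|\Q|^4-4T(\Q)\right),
 \qquad h_+:=\frac{3+\sqrt{9+8t}}{4}.
\]
We multiply lengths by $(t+3h_+/2)^{1/2}$ and keep the name $R$ for the radius.
This does not affect our statements. The energy becomes
\[
 I[\Q;\Omega]=\int_\Omega\frac12|\nabla\Q|^2+F(\Q)\,\d x,\qquad
 F(\Q)=\frac a2|\Q|^2-\frac b3T(\Q)+\frac c4|\Q|^4+\mathrm{const},
\]
where $\min F=0$ and
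\[
 b:=\frac{3}{\sqrt{9+8t}}\in(0,1],\qquad c:=\frac{1+b}{2},\qquad a:=c-1 .
\]
We introduce the non-negative $C^2$ functions
\begin{gather*}
 P(\Q):=|\Q|^2(|\Q|-1)^2,\qquad B(\Q):=|\Q|^3-T(\Q),\\
 K(\Q):=(|\Q|-1)^2(2|\Q|+1).
\end{gather*}
In terms of these,
\begin{equation}\label{F}
 F=\frac c4P+\frac b3B+\left(\frac c4-\frac b6\right)K
 \geq\frac1{12}(1-|\Q|)^2 .
\end{equation}
The Euler-Lagrange equations and the boundary condition are
\begin{gather}
 \Delta\Q=F'(\Q)=a\Q-\sqrt6\,b\left(\Q^2-\tfrac13|\Q|^2\mathbf I\right)
 +c|\Q|^2\Q,\label{EL}\\
 \Q=\N(n)\quad\text{on }\partial B_R.\label{BC}
\end{gather}
Weak solutions are smooth up to the boundary and analytic in the interior. Let
\begin{equation}\label{f}
\begin{split}
 f(s):=a-bs+cs^2&=-(1-s)\bigl(1-c(1-s)\bigr)\\
 &=\tfrac12(s^2-1)+\tfrac b2(1-s)^2 .
\end{split}
\end{equation}
Note that $-1/(4c)\leq f\leq0$ on $[0,1]$. Solutions satisfy
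$\Delta|\Q|^2\geq2|\Q|^2f(|\Q|)$, so $u:=(|\Q|^2-1)_+$ obeys
$\Delta u\geq u^2$. Hence
\begin{equation}\label{max}
 |\Q|\leq1,
\end{equation}
by the maximum principle in $B_R$ and by the Keller-Osserman bound
in~$\Rr^3$~\cite{brezis}.

We write $D:=r\partial_r$. The operators $\nabla_S$, $\Delta_S$ act on the
variable $n\in S^2$, and $\langle\cdot\rangle$ is the mean value over~$S^2$.

\section{The Radial-Hedgehog Solution}\label{sec:RH}

The radial hedgehog is $\Hh:=h(r)\N(n)$, where
\begin{equation}\label{ode}
 h''+\frac2rh'-\frac6{r^2}h=hf(h),\qquad h(0)=0,\quad h(R)=1 .
\end{equation}
We set $w:=rh'/h$, and write $h_R$ when the radius matters. The following facts
are taken from \cite{lamy1,insz1}; see also the summary in
\cite[Section~1]{insz2}.

\begin{proposition}\label{prop:known}
For $t\geq0$ and $0<R\leq\infty$, Problem~\eqref{ode} has a unique non-negative
solution. It satisfies $h'(r)>0$ for finite $r\in(0,R]$, and $h/r^2$ extends to
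a smooth, positive, even function. If $R=\infty$, then $r^2(1-h)\to6$ at
infinity and
\begin{equation}\label{insz}
 r^2f(h)\geq3(w-2)(w+1).
\end{equation}
\end{proposition}

Inequality~\eqref{insz} is recorded in~\cite{insz2} for $t>0$. It passes to
the limit $t\to0$, by compactness and uniqueness.

\subsection{The Size of the Core}

\begin{lemma}\label{lem:h}
For $0<R\leq\infty$, the function $h/r^2$ is decreasing, and
\[
 2-\frac{r^2}{20c}\leq w\leq2,\qquad -r^2f(h)\leq\frac{27}4 .
\]
Moreover, $h_R\to h_\infty$ locally uniformly as $R\to\infty$.
\end{lemma}

\begin{proof}
Equation~\eqref{ode} reads $(r^6(h/r^2)')'=r^4hf(h)<0$, which gives the first
claim and $w\leq2$. It also reads $D(2-w)+(3+w)(2-w)=-r^2f(h)$. Since $w\geq0$,
we obtain $(r^3(2-w))'\leq r^4/(4c)$, and the lower bound on $w$ follows by
integration.

For $R=\infty$ the last inequality follows from~\eqref{insz}, whose right-hand
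side is at least $-27/4$. For finite $R$, the functions $h_\infty$ and $1$ are
a sub- and a supersolution, so $h_R\geq h_\infty$ by uniqueness. Hence $h_R$
reaches each value no later than $h_\infty$ does, and the inequality carries
over. Finally, any limit of $h_R$ is a solution lying between $h_\infty$
and~$1$, so it equals~$h_\infty$.
\end{proof}

\begin{lemma}\label{lem:key}
For $0<R\leq\infty$ and all $r$,
\[
 r^2(2b-3ch)_+^2<8c(1+w)(1+2w).
\]
\end{lemma}

\begin{proof}
Define $r_1$ by $h(r_1)=2b/(3c)\leq 2/3$. We may assume that $r<r_1$. Since
\[
 -f\left(\frac{2b}{3c}\right)=\frac{2+c-c^2}{9c}\geq\frac2{9c},
\]
Lemma~\ref{lem:h} gives $r_1^2\leq243c/8$, and then $w(r)\geq2-243/160>0.48$.
So the right-hand side exceeds $23c$. With $\theta:=r^2/r_1^2$ we have
$h(r)\geq\theta h(r_1)$. Therefore the left-hand side is at most
\[
 4b^2r_1^2\,\theta(1-\theta)^2\leq4\cdot\frac{243c}{8}\cdot\frac4{27}=18c .
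 \qedhere
\]
\end{proof}

\subsection{Local Stability}

This subsection is only needed for Theorem~\ref{th:3}. We split a perturbation
as $\V=\V_0+\V_1+\V_2$, where $\V_0$ is parallel to $\N(n)$,
$\V_1=n\otimes p+p\otimes n$ with $p\perp n$, and $\V_2n=0$. The second
variation at $\Hh$ is
\[
 \delta^2I[\V]=\int_{B_R}|\nabla\V|^2+f_0|\V_0|^2+f_1|\V_1|^2+f_2|\V_2|^2\,\d x,
 \qquad\V\in W^{1,2}_0(B_R;S_0),
\]
with $f_1:=f(h)$, $f_0:=f_1+h(2ch-b)$ and $f_2:=f_1+3bh$.

We recall the separation of variables of \cite[Section~3]{insz2}, also used
in~\cite[Section~5]{crm}, in orthonormal form. The space $L^2(S^2;S_0)$ splits
under rotations into sectors of degree $j\geq0$. It has an orthonormal basis,
adapted to the sectors and to the three components above, in which $-\Delta_S$
is block diagonal. With $\Lambda:=j(j+1)$, each block is either
\[
 M_j:=\begin{pmatrix}
 \Lambda+6&-2\sqrt{3\Lambda}&0\\
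 -2\sqrt{3\Lambda}&\Lambda+4&-2\sqrt{\Lambda-2}\\
 0&-2\sqrt{\Lambda-2}&\Lambda-2
 \end{pmatrix}
\]
or its restriction to the components $\V_1,\V_2$. For $j=0$ only $\V_0$ is
present, and for $j=1$ the component $\V_2$ is absent. Axial fields have no
part with $j=1$, and they contain one full block $M_2$. For $j\geq2$, the
diagonal entries of $M_j-M_2$ equal $\Lambda-6$, while the off-diagonal ones are
bounded in modulus by $(\Lambda-6)/\sqrt2$ and $(\Lambda-6)/2$. Hence
\begin{equation}\label{Mj}
 M_j\geq M_2\qquad\text{for }j\geq2 .
\end{equation}

\begin{lemma}\label{lem:axial}
If $\Hh$ is unstable, then $\delta^2I[\V]<0$ for some axial $\V$.
\end{lemma}

\begin{proof}
By~\eqref{Mj}, it suffices to show that the sectors $j=0,1$ contribute
non-negatively. Their off-diagonal entries are non-positive. By the Hardy
decomposition of~\cite{insz2}, we only need a positive supersolution of each
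radial system. Equation~\eqref{ode} gives
\[
 -(r^2h'')'+(8+r^2f_0)h'=\frac{12h}r,\qquad
 -\Bigl(r^2\Bigl(\frac hr\Bigr)'\Bigr)'+(6+r^2f_1)\frac hr=2h' .
\]
Thus we can take $(h',\sqrt6\,h/r)$ for the block $M_1$ and $h$ for its
restriction. For $j=0$ we take $h'$, because $12h/r-2h'>0$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $t\leq200$ and $R<\infty$. If $\Hh$ is unstable, then it is non-degenerate
and has Morse index one in the axial class.
\end{proposition}

\begin{proof}
Let $\V\neq0$ be axial, and extend it by zero outside $B_R$. Its spherical mean
has the form $g(r)\E$. By Lemma~\ref{lem:axial}, it is enough to prove that
$\delta^2I[\V]>0$ under the single linear constraint $g(4.4)=0$. With
$s:=\log r$ and $\Z:=r^{1/2}\V$,
\[
 \frac{\delta^2I[\V]}{4\pi}=\int\Bigl\langle|\partial_s\Z|^2+|\nabla_S\Z|^2
 +\frac14|\Z|^2+\sum_{i=0}^2r^2f_i|\Z_i|^2\Bigr\rangle\,\d s .
\]

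\smallskip\noindent\textbf{Step 1} (The region $r^2\geq60$).
By~\eqref{f}, $-f(0.87)\geq0.1131$, so Lemma~\ref{lem:h} gives $h\geq0.87$ in
this region. Also $b>0.074$. Therefore
\[
 r^2(f_0-f_1)\geq r^2h(2h-1)\geq38,\qquad r^2(f_2-f_1)=3br^2h\geq11.5,
\]
while $r^2f_1+1/4\geq-6.5$. The sector $j=0$ is then positive on each sphere.
By~\eqref{Mj}, the sectors $j\geq2$ are bounded below by
\[
 \begin{pmatrix}43.5&-\sqrt{72}&0\\-\sqrt{72}&3.5&-4\\0&-4&9\end{pmatrix}.
\]
This matrix is positive definite, because $72/43.5+16/9<3.5$.

\smallskip\noindent\textbf{Step 2} (A lower bound for the potentials).
We claim that
\begin{equation}\label{fi}
 r^2f_i\geq-\min\{r^2/2,\ 29/4\},\qquad i=0,1,2 .
\end{equation}
This follows from Lemma~\ref{lem:h} and $f\geq-1/2$, except when $i=0$ and
$\theta:=2ch/b<1$. In that case $-4cf_0=1-b^2+b^2\theta(4-3\theta)$, so
$-f_0\leq(1+b^2/3)/(4c)\leq1/2$. Since $f(b/(2c))=-1/(4c)$, the profile reaches
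$b/(2c)$ at a radius whose square is at most $27c$. As $h/r^2$ decreases, we get
$r^2\leq27c\theta$. Hence
\[
 -r^2f_0\leq\frac{27}4\Bigl((1-b^2)\theta+b^2\theta^2(4-3\theta)\Bigr)
 \leq\frac{27}4\cdot\frac{256}{243}<\frac{29}4 .
\]

\smallskip\noindent\textbf{Step 3} (The region $r^2\leq60$).
We use~\eqref{fi} and expand the Cartesian entries of $\Z$ in scalar spherical
harmonics, of degree $\ell$. Since $\Z$ is even, $\ell\neq1$. For each
coefficient $\phi(s)$ we must show the positivity of
\[
 \int_{r^2\leq60}(\partial_s\phi)^2
 +\Bigl((\ell+\tfrac12)^2-\min\{r^2/2,29/4\}\Bigr)\phi^2\,\d s .
\]
Let $\ell=0$, so that $\phi=r^{1/2}g$. The part $r\leq4.4$ is at least
$\int_0^{4.4}(g'^2-g^2/2)r^2\,\d r$, which is positive definite because
$\pi^2/4.4^2>1/2$. The remaining $s$-interval has length less than $0.57$, and
$\phi$ vanishes at its left end. As $(\pi/1.14)^2>7$, Wirtinger's inequality
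concludes this case.

Let $\ell\geq2$. Set $\chi:=5/2-r^2/12$ for $r^2\leq12$. There,
$\partial_s\chi+\chi^2\leq25/4-r^2/2$, strictly if $r^2<12$. Continue $\chi$
by solving $\partial_s\chi+\chi^2=-1$. It stays positive up to $r^2=60$, since
$\frac12\log5<\arctan\frac32$. Integrating
\[
 (\partial_s\phi)^2=(\partial_s\phi-\chi\phi)^2+\partial_s(\chi\phi^2)
 -(\partial_s\chi+\chi^2)\phi^2
\]
gives the claim.
\end{proof}

\begin{remark}\label{rem:unstable}
The hedgehog is unstable for each $t\geq100$ and all large $R$. To see this,
let $z:=r^2/12$ and $\bar h:=z(1+z+z^2)^{-1/2}$. Then
\[
 -(r^2\bar h')'+6\bar h+\frac{r^2}2(\bar h^2-1)\bar h
 =\frac{z+10z^2+z^3}{(1+z+z^2)^2}\,\bar h ,
\]
so $\bar h$ is a supersolution of~\eqref{ode}, by~\eqref{f}. It lies above the
subsolution $h_\infty(\theta r)$ for small $\theta>0$. By uniqueness,
$h_\infty^2\leq\bar h^2\leq r^2/36$. The three components of $\E$ have mean
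squares $1/5$, $2/5$, $2/5$. Therefore, in $\Rr^3$,
\[
 \delta^2I[g(r)\E]=\int|\nabla g|^2+\Bigl(a+\frac75ch_\infty^2\Bigr)g^2
 \leq\int|\nabla g|^2+\Bigl(c-1+\frac{7c}{180}r^2\Bigr)g^2 .
\]
The lowest eigenvalue of this harmonic oscillator is $c-1+\sqrt{7c/20}$. It is
negative for $t\geq100$, where $c<0.553$. We conclude by truncating $g$ and
using $h_R\to h_\infty$.
\end{remark}

\section{On the Rigidity of the Hedgehog}\label{sec:rigid}

This section contains the proofs of Theorems~\ref{th:1} and~\ref{th:2}. Let $\Q$
solve~\eqref{EL} in $B_R$, $0<R\leq\infty$. Following~\cite{mir,mp}, we set
$\W:=\Q/h$. With
\[
 \beta:=br^2h,\qquad\gamma:=cr^2h^2,\qquad
 \kappa:=\frac\gamma4-\frac\beta6=\frac{r^2h}{12}(3ch-2b),
\]
Equations~\eqref{EL} and~\eqref{ode} give
\begin{equation}\label{W}
 D^2\W+(1+2w)D\W+\Delta_S\W+6\W=\nabla_{\W}\Psi(r,\W),
\end{equation}
where
\[
 \Psi:=\frac\gamma4\left(|\W|^2-1\right)^2
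 +\beta\left(\frac{|\W|^2}2-\frac{T(\W)}3-\frac16\right)
 =\frac\gamma4P+\frac\beta3B+\kappa K .
\]
Here and below $P$, $B$, $K$ are evaluated at $\W$. The coefficient $\kappa$ is
negative and decreasing near the origin. We write $\kappa=\kappa_+-\kappa_-$
and keep only its positive part:
\[
 \mathcal M(r):=\Bigl\langle\frac12|\nabla_S\W|^2-3|\W|^2-\frac12|D\W|^2
 +\frac\gamma4P+\frac\beta3B+\kappa_+K\Bigr\rangle .
\]

\begin{proposition}\label{prop:mono}
There is a positive continuous function $\varepsilon$ on $(0,R)$ such that, for
almost every $r$,
\begin{equation}\label{mono}
 D\mathcal M\geq\Bigl\langle\varepsilon|D\W|^2+\frac{2\beta}3B
 +(D\kappa_+)K\Bigr\rangle\geq0 .
\end{equation}
If $\Q(0)=0$ and $\nabla\Q(0)=0$, then $\mathcal M(r)\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
The function $\mathcal M$ is locally Lipschitz, and its potential is
$\Psi+\kappa_-K$. We have $\nabla_{\W}K=6(|\W|-1)\W$, $D\gamma=2(1+w)\gamma$
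and $D\beta=(2+w)\beta$. We differentiate, integrate by parts on $S^2$ and
use~\eqref{W}:
\begin{equation}\label{DM}
\begin{split}
 D\mathcal M&=\Bigl\langle(1+2w)|D\W|^2+6\kappa_-(|\W|-1)\W\cdot D\W
 +\frac{1+w}2\gamma P\Bigr\rangle\\
 &\quad+\Bigl\langle\frac{2+w}3\beta B+(D\kappa_+)K\Bigr\rangle .
\end{split}
\end{equation}
Since $h$ increases, $D\kappa_+\geq0$. Since $P=\bigl|(|\W|-1)\W\bigr|^2$, the
first line is a quadratic form in $D\W$ and $(|\W|-1)\W$. It is positive
definite if and only if
\[
 9\kappa_-^2<\tfrac12(1+w)(1+2w)\gamma .
\]
After division by $r^2h^2/16$, this is Lemma~\ref{lem:key}. This
proves~\eqref{mono}.

Suppose now that $\Q(0)=0$ and $\nabla\Q(0)=0$. By~\eqref{EL}, $\Delta\Q(0)=0$,
so the quadratic Taylor polynomial of $\Q$ is homogeneous and harmonic. As
$r\to0$, therefore, $D\W\to0$ and $\W\to\W^0$ in $C^1(S^2)$, where
\begin{equation}\label{W0}
 -\Delta_S\W^0=6\W^0 .
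\end{equation}
Since $\beta$, $\gamma$, $\kappa$ tend to zero, so does $\mathcal M$.
\end{proof}

We also need the linear version of this argument.

\begin{lemma}\label{lem:linear}
Let $R<\infty$ and let $\V\in W^{1,2}_0(B_R;S_0)$ solve $\Delta\V=F''(\Hh)\V$.
If $\V(0)=0$ and $\nabla\V(0)=0$, then $\V=0$.
\end{lemma}

\begin{proof}
Let $\Uu:=\V/h$ and $u:=\Uu\cdot\N(n)$. The functions $P$, $B$, $K$ attain the
minimum value zero at $\N(n)$. Their quadratic Taylor parts in the direction
$\Uu$ are $u^2$, a form $B_2(\Uu)\geq0$, and $3u^2$. The field $\Uu$
solves~\eqref{W} with $P,B,K$ replaced by these forms. Define $\mathcal M_2$ by
the same replacement in $\mathcal M$. Then~\eqref{DM} holds for $\mathcal M_2$,
with first line
\[
 \Bigl\langle(1+2w)|D\Uu|^2+6\kappa_-u\,\N(n)\cdot D\Uu
 +\frac{1+w}2\gamma u^2\Bigr\rangle .
\]
Hence $D\mathcal M_2\geq\varepsilon\langle|D\Uu|^2\rangle$. As before,
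$\mathcal M_2(0^+)=0$. Moreover,
$\mathcal M_2(R)=-\frac12\langle|D\Uu|^2\rangle\leq0$. So $D\Uu\equiv0$, and
$\Uu=0$ by the boundary condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Assume first that $\Q(0)=0$ and $\nabla\Q(0)=0$. At $r=R$ we have $\W=\N(n)$, so
$|\nabla_S\W|^2=6$, $|\W|=1$ and $P=B=K=0$. Thus
\[
 \mathcal M(R)=-\tfrac12\langle|D\W|^2\rangle\leq0=\mathcal M(0^+).
\]
By~\eqref{mono}, $D\W\equiv0$. Hence $\W\equiv\N(n)$, that is, $\Q=\Hh$.

Suppose next that the estimate fails for solutions $\Q_k$ on balls of radii
$R_k\to R\in(0,\infty)$. We rescale to $B_R$ and set $\V_k:=\Q_k-\Hh_k$, where
$\Hh_k$ is the corresponding hedgehog. Then $\V_k\neq0$ and
\[
 |\V_k(0)|+|\nabla\V_k(0)|=o\bigl(\|\V_k\|_\infty\bigr).
\]
By~\eqref{max} and elliptic estimates, subsequences of $\Q_k$ and $\Hh_k$
converge in $C^2(\overline{B_R})$. Both limits are solutions which vanish at the
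origin with their gradients, so both equal $\Hh$. The fields
$\V_k/\|\V_k\|_\infty$ solve linear systems whose coefficients tend to
$F''(\Hh)$. A subsequence converges in $C^1(\overline{B_R})$ to a field of norm
one, which contradicts Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The classical monotonicity formula~\cite{mz},
\begin{equation}\label{classical}
 \frac{\d}{\d r}\frac{I[\Q;B_r]}{r}
 =\frac1r\int_{\partial B_r}|\partial_r\Q|^2+\frac2{r^2}\int_{B_r}F(\Q),
\end{equation}
shows that $\Theta$ exists. It does not depend on the centre, so we take
$x_0=0$. We may assume that $\Theta<\infty$. We use $h=h_\infty$.

\smallskip\noindent\textbf{Step 1} (The inequality).
A direct computation gives
\[
 h^2\Psi=r^2\Bigl(F(\Q)-F(\Hh)-\tfrac12f(h)\left(|\Q|^2-h^2\right)\Bigr).
\]
For large $r$ we have $\kappa>0$. Using~\eqref{max} and Lemma~\ref{lem:h}, we
obtain
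\[
 h^2\mathcal M(r)\leq\frac1{4\pi}\frac{\d}{\d r}I[\Q;B_r]
 -3\langle|\Q|^2\rangle+\frac{27}8(1-h^2).
\]
We average over $L\leq r\leq2L$ and let $L\to\infty$. The average of
$\langle|\Q|^2\rangle$ tends to $1$, by~\eqref{F} and $I[\Q;B_{2L}]=O(L)$.
With Proposition~\ref{prop:mono}, this yields
\[
 0\leq\lim_{r\to\infty}\mathcal M(r)\leq\frac{\Theta}{4\pi}-3 .
\]

\smallskip\noindent\textbf{Step 2} (The case of equality).
If $\Theta=12\pi$, then $\mathcal M\equiv0$. By~\eqref{mono}, $\W=\W^0(n)$ and
$B(\W^0)=K(\W^0)=0$. As $S^2$ is simply connected, $\W^0=\N(m)$ for a smooth
map $m\colon S^2\to S^2$. Equation~\eqref{W0} shows that $m$ is harmonic and
that $3|\nabla_Sm|^2=|\nabla_S\W^0|^2=6$. Harmonic maps from $S^2$ are weakly
conformal, so $m$ is a local isometry. Hence $m(n)=On$ with $O\in O(3)$.
Conversely, the hedgehog has $\Theta=12\pi$, because $1-h=O(r^{-2})$ and
$0\leq rh'\leq2$.

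\smallskip\noindent\textbf{Step 3} (Local minimizers).
Let $\Q$ minimize the energy under compactly supported perturbations. The maps
$\Q(\lambda\,\cdot)$ are minimizers with elastic constant $\lambda^{-2}$. They
are uniformly bounded and have locally bounded energies. By
\cite[Theorem~1]{can}, along a sequence $\lambda\to\infty$ they converge
strongly in $W^{1,2}_{\mathrm{loc}}$ to a locally minimizing harmonic map into
$\N(S^2)$. By~\eqref{classical}, the limit is homogeneous of degree zero and
$\int_{B_r}F(\Q)=o(r)$. The limit lifts to a minimizing map into
$S^2$~\cite{bz}, which is either constant or of the form $Ox/|x|$~\cite{bcl}.
So $\Theta\in\{0,12\pi\}$, and Step~1 excludes the first value.
\end{proof}

\section{Ring and Split-Core Solutions}\label{sec:exist}

We now prove Theorem~\ref{th:3}. We use cylindrical coordinates
$(\rho,\varphi,x_3)$. An axial field has $e_\varphi$ as an eigenvector, and on
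the equatorial plane it is diagonal in the frame $(e_\rho,e_\varphi,e_3)$. We
define two even functions by
\[
 \Q(0,0,x_3)=\zeta(x_3)\E,\qquad d(\rho):=(Q_{11}-Q_{33})(\rho,0,0).
\]
Under~\eqref{BC}, they satisfy
\begin{equation}\label{signs}
 \zeta(0)=\sigma,\quad\zeta(R)=1,\qquad
 d(0)=-\sqrt{3/2}\,\sigma,\quad d(R)=\sqrt{3/2}.
\end{equation}

We fix $t$ and let the radius $\lambda$ vary in $(0,R]$, rescaling all solutions
to the unit ball. The rescaled hedgehog $\Hh_\lambda$ depends continuously on
$\lambda$, by uniqueness. The next proof replaces the equation by an odd one.
This device comes from unilateral bifurcation theory~\cite{rab,dancer}.
Theorem~\ref{th:1} ensures that it creates no spurious solutions, even far from
the hedgehog.

\begin{proposition}\label{prop:branch}
Suppose that the hedgehog in $B_R$ is non-degenerate, with odd Morse index, in
the axial class. For each sign $\pm$, there is a connected set
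$\mathcal C^\pm$ of pairs $(\lambda,\Q)$, with $\lambda\leq R$ and $\Q$ an axial
solution at radius $\lambda$, such that:
\begin{enumerate}[\upshape(a)]
\item each element satisfies either $\Q=\Hh_\lambda$ or $\pm\sigma(\Q)>0$;
\item at $\lambda=R$, both possibilities occur.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the space of continuous axial fields on $\overline{B_1}$ which vanish
on the boundary, with the supremum norm. The field $\Hh_\lambda+\V$ is a
solution if and only if $\V$ is a zero of
\[
 \Phi_\lambda(\V):=\V+\lambda^2(-\Delta)^{-1}
 \bigl(F'(\Hh_\lambda+\V)-F'(\Hh_\lambda)\bigr).
\]
We write $\Phi_\lambda=L_\lambda+A_\lambda+G_\lambda$, where $L_\lambda$ is
linear, $A_\lambda$ is quadratic and $G_\lambda$ is cubic. The maps
$L_\lambda-\mathrm{Id}$, $A_\lambda$, $G_\lambda$ are compact. By~\eqref{max},
all zeros satisfy $\|\V\|\leq2$. We can therefore fix a small $\lambda_0>0$ such
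that $\Phi_{\lambda_0}$ vanishes only at $0$ and
$\|L_{\lambda_0}-\mathrm{Id}\|<1$.

\smallskip\noindent\textbf{Step 1} (The zeros lie in a cone).
Smooth axial fields have zero gradient at the origin. Hence there is a constant
$C$ such that, for $\lambda_0\leq\lambda\leq R$,
\begin{equation}\label{cone}
 \Phi_\lambda(\V)=0\ \text{ or }\ L_\lambda\V=0
 \quad\Longrightarrow\quad\|\V\|\leq C|\sigma(\V)| .
\end{equation}
For $\Phi_\lambda$ this is Theorem~\ref{th:1}. For $L_\lambda$ it follows from
Lemma~\ref{lem:linear}, because the unit vectors of the kernels form a compact
set.

\smallskip\noindent\textbf{Step 2} (An odd equation).
For $\V\neq0$, let $\tau(\V)$ be the truncation of $C\sigma(\V)/\|\V\|$ to
$[-1,1]$. We define
\[
 \Phi^\pm_\lambda(\V):=L_\lambda\V\pm\tau(\V)A_\lambda(\V)
 +\tau(\V)^2G_\lambda(\V),\qquad\Phi^\pm_\lambda(0):=0 .
\]
This is a continuous compact perturbation of the identity, with derivative
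$L_\lambda$ at zero. Let $\V\neq0$ be one of its zeros. If $\tau(\V)=0$, then
$L_\lambda\V=0$. Otherwise $\Phi_\lambda(\pm\tau(\V)\V)=0$. In either
case~\eqref{cone} gives $\|\V\|\leq C|\sigma(\V)|$, so in fact
$\tau(\V)=\sgn\sigma(\V)\neq0$. Consequently,
\begin{equation}\label{fold}
 \Q:=\Hh_\lambda\pm\bigl(\sgn\sigma(\V)\bigr)\V
\end{equation}
is a solution with $\pm\sigma(\Q)>0$, and $\|\V\|\leq2$. In particular, the zero
set $\mathcal Z$ of $\Phi^\pm$ in $[\lambda_0,R]\times X$ is compact.

\smallskip\noindent\textbf{Step 3} (Conclusion).
Let $\mathcal Z_0$ be the component of $\mathcal Z$ containing
$[\lambda_0,R]\times\{0\}$. Let $\mathcal Z_1$ be the set of non-trivial zeros
with $\lambda=R$. It is compact, because $L_R$ is invertible. Suppose that these
two sets are disjoint. By the separation lemma for compact sets
\cite[Lemma~1.1]{rab}, $\mathcal Z_0$ has a bounded, relatively open
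neighbourhood $\mathcal O$ which misses $\mathcal Z_1$ and has no zero on its
boundary. The Leray-Schauder degree of $\Phi^\pm_\lambda$ on the slices of
$\mathcal O$ is then constant. However, it equals $1$ at $\lambda_0$, and it
equals $-1$ at $R$, since the Morse index is odd. Therefore $\mathcal Z_0$ meets
$\mathcal Z_1$. The map~\eqref{fold} is continuous on $\mathcal Z$, and we let
$\mathcal C^\pm$ be the image of~$\mathcal Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
If $\sigma=0$, then $\Q=\Hh$ by Theorem~\ref{th:1}. If $\sigma>0$, then $d$
changes sign, by~\eqref{signs}. If $\sigma<0$, then $\zeta$ is negative up to a
first zero in $(0,R)$. This proves~(i). Part~(ii) follows from
Propositions~\ref{prop:index} and~\ref{prop:branch}, and the latter also gives
the second claim in~(iii). Finally, the energy has a minimizer among the axial
fields satisfying~\eqref{BC}, and this minimizer solves~\eqref{EL}. If $\Hh$ is
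unstable, the minimizer differs from $\Hh$, by Lemma~\ref{lem:axial}. So it has
$\sigma\neq0$.
\end{proof}

It remains to locate the defects of these solutions. Let $\mathcal D$ be the set
where the largest eigenvalue of $\Q$ is multiple, so that the director is
undefined.

\begin{proposition}\label{prop:defects}
For every solution on $\mathcal C^\pm$, the set $\mathcal D$ consists of the
finitely many equatorial circles $\{d=0\}$ and of the part $\{\zeta\leq0\}$ of
the axis. On the circles, $\Q$ is non-zero and negatively uniaxial. The director
turns by $\pm\pi$ around each circle at which $d$ changes sign. If $|\sigma|>0$
is small enough, then $\mathcal D$ is a single circle on $\mathcal C^+$ and a
single segment on~$\mathcal C^-$.
\end{proposition}

\begin{proof}
By symmetry, $Q_{12}=x_1x_2\,\xi$ and $Q_{i3}=x_ix_3\,\eta$ for $i=1,2$. Here
$\xi$ and $\eta$ are smooth, and even in each variable. The entries $(1,2)$ and
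$(1,3)$ of~\eqref{EL} give
\begin{gather*}
 -\Delta\xi-\frac2{x_1}\partial_1\xi-\frac2{x_2}\partial_2\xi+c_1\xi
 =\sqrt6\,b\lambda^2x_3^2\eta^2\geq0,\\
 -\Delta\eta-\frac2{x_1}\partial_1\eta-\frac2{x_3}\partial_3\eta+c_2\eta=0,
\end{gather*}
with bounded coefficients $c_1$, $c_2$. Each differential operator is the
Laplacian of $\Rr^3\times\Rr^3\times\Rr$, acting on functions that are radial in
the first two factors. The boundary values of $\xi$ and $\eta$ are positive. By
the strong maximum principle, $\xi,\eta\geq0$ implies $\xi,\eta>0$ on the closed
ball. Uniformly convergent solutions converge in $C^3$, so this positivity is an
open and closed property on $\mathcal C^\pm$. It holds for the hedgehog, hence
throughout $\mathcal C^\pm$.

Off the axis, $Q_{\rho\rho}-Q_{\varphi\varphi}=\rho^2\xi>0$. So the largest
eigenvalue belongs to the $(e_\rho,e_3)$-block and exceeds $Q_{\varphi\varphi}$.
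It is multiple exactly where the vector
\[
 (Q_{\rho\rho}-Q_{33},\ 2Q_{\rho3})=(Q_{\rho\rho}-Q_{33},\ 2\rho x_3\eta)
\]
vanishes, that is, where $x_3=0$ and $d=0$. The analytic function $d$ is
positive near the boundary, so it has finitely many zeros. At a change of sign,
the vector above has winding number $\pm1$, and its argument is twice the angle
of the director. On the axis, the largest eigenvalue of $\zeta\E$ is multiple
exactly when $\zeta\leq0$.

Finally, Theorem~\ref{th:1} and elliptic estimates give
$\|\Q-\Hh_\lambda\|_{C^2}\leq C|\sigma|$. The functions $d$ and $\zeta$ are
even, and $h'/r$ is bounded away from zero. So $d$ and $\zeta$ are strictly
increasing away from the origin when $|\sigma|$ is small. The last claim now
follows from~\eqref{signs}.
\end{proof}

\section{Conclusions}

The Ginzburg-Landau rigidity theorem survives the two extra degrees of freedom
and the cubic term of the Landau-de Gennes model. For every $t\geq0$, a
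second-order zero at the centre of a droplet forces full radial symmetry, even
when the hedgehog is unstable. In the axial class, the order parameter at the
centre therefore separates rings from split cores, and each type has its own
branch of solutions.

Our results fall short of a description of the unconstrained minimizers.
Topology supplies a zero to a Ginzburg-Landau map of degree one, but not to a
$\Q$-tensor. We therefore do not decide whether the hedgehog is the global
minimizer in large droplets near $t=0$, nor whether minimizers are always
axially symmetric, as asked in~\cite{dsz}. The bound $t\leq200$ is not optimal
and is used only to count negative eigenvalues. When their number is even, the
degree argument does not yield both types of solution. We also do not address
the stability of these solutions, or the number of their defects far from the
bifurcation point.

\end{document}
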